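\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FS}{\mathbf{FS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
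\newcommand{\rH}{\mathrm{H}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\uG}{\underline{G}}
\DeclareMathOperator{\Hom}{Hom}

\title{Hilbert series for $G$-surjections via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 18A25, 20C20, 68Q70}

\begin{document}

\begin{abstract}
We give a short proof of the rationality theorem of Sam and Snowden for Hilbert series of representations of the opposite of the category of finite sets and $G$-surjections. We compute Brauer characters by counting leading words in eigenspaces. This removes the need for Brauer induction, weighted surjections and quasi-ordered languages. The proof also shows that the poles are defined over the field generated by the Brauer character table of $G$, and that no smaller field suffices, which answers a question of Sam and Snowden.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

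In \cite{catgb}, Sam and Snowden proved that finitely generated representations of $\FS^{\op}$, the opposite of the category of finite sets and surjections, have rational Hilbert series. In \cite{gmaps}, they studied a version $\FS_G^{\op}$ of this category that involves a finite group $G$. The deepest theorem of that paper is a rationality result for a Hilbert series that keeps track of the group actions. In this paper, we show that this theorem, in its most general form and with a sharper conclusion, follows from Higman's lemma and elementary character theory.

\subsection{$G$-surjections}

The objects of $\FS_G$ are finite sets. A morphism $R \to S$, called a {\bf $G$-surjection}, is a surjection $f \colon R \to S$ together with an arbitrary labeling $\rho \colon R \to G$. Morphisms compose by the rule
\[
(f',\rho') \circ (f,\rho) = (f' \circ f,\ (\rho' \circ f) \cdot \rho).
\]
Fix an algebraically closed field $\bk$. An {\bf $\FS_G^{\op}$-module} is a contravariant functor $M$ from $\FS_G$ to $\bk$-vector spaces. The group $G^n$ acts on $M([n])$, and each of its simple modules is an external tensor product $V_1 \boxtimes \cdots \boxtimes V_n$ of simple $\bk[G]$-modules. Introduce a variable $t_V$ for each simple $\bk[G]$-module $V$. The {\bf Hilbert series} $\rH_M(\bt)$ of a finitely generated module $M$ is the sum of the monomials $t_{V_1} \cdots t_{V_n}$ over all composition factors of all the $M([n])$, counted with multiplicity.

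\subsection{Hilbert series}

Let $K$ be the number field generated by the Brauer character table of $G$ over $\bk$ (the ordinary table in characteristic $0$), and let $\cO_K$ be its ring of integers. Our main result is the following.

\begin{theorem} \label{mainthm}
If $M$ is a finitely generated $\FS_G^{\op}$-module, then
\[
\rH_M(\bt) = \frac{f(\bt)}{(1-\lambda_1) \cdots (1-\lambda_m)},
\]
where $f \in K[\bt]$ and the $\lambda_k$ are linear forms in $\bt$ with coefficients in $\cO_K$.
\end{theorem}

The theorem of \cite[\S 1.3]{gmaps} is this statement with $K$ replaced by the field $\bQ(\zeta_N) \supseteq K$, where $N$ is the exponent of $G$. Its general form \cite[\S 6.4]{gmaps} allows a finite family of groups, and any $N$ for which the groups are ``$N$-good.'' We prove Theorem~\ref{mainthm} for families (Theorem~\ref{thm:family}) and recover the general form as Corollary~\ref{cor:good}. It is asked in \cite[\S 1.5.1]{gmaps} whether the field $K$ suffices, and which field is the smallest that does. Theorem~\ref{mainthm} and Proposition~\ref{prop:optimal} show that the smallest field is exactly $K$.

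The idea of the proof is to work with one group element at a time. A vector in a principal projective is a linear combination of words, and suitable surjections act by repeating a letter. If such a vector is an eigenvector of $(g_1,\ldots,g_n) \in G^n$, then repeating its $i$th letter gives an eigenvector of the tuple with $g_i$ repeated, \emph{with the same eigenvalue}. So, for a fixed eigenvalue, the leading words of the eigenvectors in a submodule, decorated by the $g_i$, form a language that is closed under repeating letters. Such languages have rational generating functions. Summing over the eigenvalues gives the generating function of the characters, and this is $\rH_M$ after a linear change of variables. The roots of unity are now coefficients in a finite sum, and play no part in the combinatorics.

\subsection{Relation to previous work}

\begin{itemize}
\item The only earlier proof that we know of is the one in \cite[\S\S 4--6]{gmaps}. It uses Brauer induction to reduce to abelian groups, passes to a category of weighted sets, proves a new well-quasi-ordering theorem for weighted words, and describes the resulting ideals as quasi-ordered languages. We need none of these steps, nor the noetherian property of $\FS_G^{\op}$.

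\item The use of leading words and Higman's lemma to compute Hilbert series is due to Sam and Snowden \cite{catgb}. The two statements in \S\ref{sec:lang} are, in substance, the combinatorics behind their treatment of $\FS^{\op}$ in \cite[\S\S 5, 8]{catgb}; see also \cite[Proposition~7.5]{DK}. We prove both directly. The method of left quotients that we use is standard in the study of regular languages and well-quasi-orders \cite{EHR, dLV}.

\item Tosteson \cite{tosteson} showed, by homological methods, that the symmetric group characters of a finitely generated $\FS^{\op}$-module in characteristic $0$ are built from polynomials and exponentials. Proposition~\ref{prop:char} is a statement of a similar kind for the groups $G^n$.

\item Lemma~\ref{lem:fatou} is a multivariable form of a classical lemma of Fatou \cite{fatou}.
\end{itemize}
The new step is the eigenspace argument of \S\ref{ss:char}, which reduces the problem for any $G$ to the combinatorics of the trivial group.

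\subsection{Outline}

In \S\ref{sec:background}, we fix conventions and rewrite the Hilbert series in terms of characters. In \S\ref{sec:lang}, we treat languages closed under repetition. We prove the main theorem in \S\ref{sec:proof}. In \S\ref{sec:field}, we compare $K$ with the fields in \cite{gmaps} and show that it is optimal.

\subsection{Notation}

\begin{itemize}
\item We put $[n]=\{1,\ldots,n\}$, and $\zeta_N \in \bC$ is a primitive $N$th root of unity.
\item We let $p$ be the characteristic of $\bk$. A group element is {\bf $p$-regular} if its order is invertible in $\bk$.
\item We write $\Sigma^\star$ for the set of words in a finite alphabet $\Sigma$. A word of length $n$ is also regarded as a function $[n] \to \Sigma$.
\end{itemize}

\section{Background} \label{sec:background}

\subsection{Representations} \label{ss:rep}

Fix finite groups $\uG=(G_1,\ldots,G_s)$, and put $\FS_{\uG}=\FS_{G_1} \times \cdots \times \FS_{G_s}$. For $\bn \in \bN^s$, let $[\bn]$ be the object $([n_1],\ldots,[n_s])$. We think of it as the interval $[n_1+\cdots+n_s]$ cut into $s$ consecutive blocks. Put $\uG^{\bn}=G_1^{n_1} \times \cdots \times G_s^{n_s}$. If $M$ is an $\FS_{\uG}^{\op}$-module, then $g \in \uG^{\bn}$ acts on $M([\bn])$ by pullback along $(\id,g^{-1})$.

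A word in an alphabet $A=A_1 \amalg \cdots \amalg A_s$ is {\bf sorted}, of {\bf type} $\bn$, if it consists of $n_1$ letters from $A_1$, followed by $n_2$ letters from $A_2$, and so on. The reader may wish to take $s=1$, in which case all words are sorted.

The {\bf principal projective} $P_{\bd}$ is the module $S \mapsto \bk[\Hom_{\FS_{\uG}}(S,[\bd])]$. A module is {\bf finitely generated} if it is a quotient of a finite direct sum of these. Put $A_i=[d_i] \times G_i$. By listing its values, we identify a morphism $[\bn] \to [\bd]$ with a sorted word of type $\bn$ in the alphabet $A=\coprod A_i$. Thus $P_{\bd}([\bn])$ has a basis consisting of certain such words. The group $\uG^{\bn}$ acts on them letter by letter, through the action $g \cdot (j,h)=(j,hg^{-1})$ of $G_i$ on $A_i$. If $\pi \colon [\bn'] \to [\bn]$ is a surjection on each block, regarded as a morphism with trivial labels, then $\pi^*$ takes the word $w$ to $w \circ \pi$. In particular,
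\begin{equation} \label{eq:equivariance}
\pi^*(g \cdot v)=(g \circ \pi) \cdot \pi^*(v) \qquad \text{for } g \in \uG^{\bn},\ v \in P_{\bd}([\bn]).
\end{equation}

\subsection{Brauer characters} \label{ss:brauer}

Let $e$ be the least common multiple of the orders of the $p$-regular elements of the $G_i$, and let $\mu$ be the group of $e$th roots of unity in $\bk$. Fix an embedding of groups $\mu \to \bC^\times$, written $\xi \mapsto \widehat{\xi}$. Let $W$ be a finite-dimensional representation of some $\uG^{\bn}$. A $p$-regular element $g$ acts diagonalizably on $W$ with eigenvalues in $\mu$, and the {\bf Brauer character} of $W$ is given by
\begin{equation} \label{eq:brauer}
\chi_W(g)=\sum_{\xi \in \mu} \widehat{\xi} \cdot \dim \ker(g-\xi).
\end{equation}
It is additive in short exact sequences and multiplicative in tensor products. We use two standard facts about finite groups over an algebraically closed field.
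\begin{itemize}
\item The simple modules of a direct product are the external tensor products of simple modules of the factors \cite[Proposition~2.3.23]{kowalski}.
\item The Brauer characters of the simple modules form a basis of the complex class functions on the $p$-regular elements \cite[\S 18.2]{serre}.
\end{itemize}
Let $C_i \subseteq G_i$ be a set of representatives for the $p$-regular conjugacy classes, and put $C=\coprod C_i$. By the second fact, the {\bf Brauer character table} $(\chi_V(c))$, where $V$ runs over the simple $\bk[G_i]$-modules and $c$ over $C_i$, is an invertible matrix. Let $K \subseteq \bQ(\zeta_e)$ be the field generated by the entries of these $s$ matrices.

\subsection{Hilbert series and character series}

Take a variable $t_V$ for each $i$ and each simple $\bk[G_i]$-module $V$, and a variable $x_c$ for each $c \in C$. Let $M$ be an $\FS_{\uG}^{\op}$-module with finite-dimensional values. As before, $\rH_M(\bt) \in \bZ[[\bt]]$ is the sum of $t_{V_1} \cdots t_{V_n}$ over the composition factors $V_1 \boxtimes \cdots \boxtimes V_n$ of the $\uG^{\bn}$-modules $M([\bn])$, for all $\bn$.

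A sorted word $c=c_1 \cdots c_n \in C^\star$ of type $\bn$ is a $p$-regular element of $\uG^{\bn}$. We define the {\bf character series} of $M$ by
\[
\Ch_M(\bx)=\sum_{\bn \in \bN^s} \ \sum_{c \text{ sorted of type } \bn} \chi_{M([\bn])}(c) \cdot x_{c_1} \cdots x_{c_n}.
\]

\begin{lemma} \label{lem:change}
The substitution $t_V=\sum_{c \in C_i} \chi_V(c)\,x_c$, for $V$ a simple $\bk[G_i]$-module, is an invertible $K$-linear change of variables. It takes $\rH_M(\bt)$ to $\Ch_M(\bx)$.
\end{lemma}

\begin{proof}
It is invertible because the Brauer character tables are. A composition factor $V_1 \boxtimes \cdots \boxtimes V_n$ of $M([\bn])$ contributes $\sum_c \prod_k \chi_{V_k}(c_k)\, x_{c_k}$ to $\Ch_M$, and this is the expansion of $t_{V_1} \cdots t_{V_n}$.
\end{proof}

\section{Languages closed under repetition} \label{sec:lang}

Let $\Sigma$ be a finite alphabet. A {\bf repetition} replaces a word $uavw$ by $uavaw$, where $a \in \Sigma$ and $u,v,w \in \Sigma^\star$. In other words, it inserts a copy of a letter somewhere to the right of that letter. We call a language $\cL \subseteq \Sigma^\star$ {\bf closed} if it is stable under repetitions.

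We use Higman's lemma \cite{higman} in its simplest form: in any infinite sequence of words in a finite alphabet, some word is a (not necessarily consecutive) subword of a later one.

\begin{lemma} \label{lem:wqo}
Given words $w_1,w_2,\ldots \in \Sigma^\star$, there are $i<j$ such that $w_j$ is obtained from $w_i$ by zero or more repetitions.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that all the words use the same set of letters. In each word, mark the first occurrence of each letter. This gives words in an alphabet of twice the size, so for some $i<j$ the marked word $w_j$ contains a copy of the marked word $w_i$ as a subword. The two words have the same number of marks, so this copy includes all marked letters of $w_j$. Each remaining letter of $w_j$ therefore lies to the right of an equal letter in the copy, and can be inserted by a repetition.
\end{proof}

Take a variable $y_a$ for each $a \in \Sigma$, and put $\rH_{\cL}(\by)=\sum_{a_1 \cdots a_n \in \cL} y_{a_1} \cdots y_{a_n}$. Let $\cA \subseteq \bC[[\by]]$ be the ring obtained from $\bC[\by]$ by inverting the elements $1-\sum_{a \in B} y_a$ for $B \subseteq \Sigma$.

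\begin{proposition} \label{prop:lang}
If $\cL$ is closed, then $\rH_{\cL} \in \cA$.
\end{proposition}

\begin{proof}
For a word $u$, put $\cL_u=\{w \mid uw \in \cL\}$ and $\rH_u=\rH_{\cL_u}$. Since $\cL$ is closed, so is $\cL_u$, and $\cL_u \subseteq \cL_{ua}$ whenever the letter $a$ occurs in $u$. Grouping words by their first letter gives $\rH_u=\epsilon_u+\sum_a y_a \rH_{ua}$ with $\epsilon_u \in \{0,1\}$. Putting $B=\{a \mid \cL_{ua}=\cL_u\}$, we obtain
\[
\Big(1-\sum_{a \in B} y_a\Big) \rH_u=\epsilon_u+\sum_{a \notin B} y_a \rH_{ua}.
\]
Thus if $\rH_u \notin \cA$, there is a letter $a$ with $\cL_{ua} \ne \cL_u$ and $\rH_{ua} \notin \cA$.

Suppose that $\rH_{\cL} \notin \cA$. Starting from the empty word $u_0$, we get words $u_{n+1}=u_na_n$ with $\cL_{u_{n+1}} \ne \cL_{u_n}$ for all $n$. As $\Sigma$ is finite, there is an $n_0$ such that $a_n$ occurs in $u_n$ for all $n \ge n_0$. For these $n$ we have $\cL_{u_n} \subsetneq \cL_{u_{n+1}}$; choose $w_n \in \cL_{u_{n+1}} \setminus \cL_{u_n}$. By Lemma~\ref{lem:wqo}, some $w_j$ is obtained by repetitions from some $w_i$ with $n_0 \le i<j$. Then $w_j \in \cL_{u_{i+1}} \subseteq \cL_{u_j}$, a contradiction.
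\end{proof}

\section{Categories of $G$-surjections} \label{sec:proof}

In this section we prove the following theorem. The case $s=1$ is Theorem~\ref{mainthm}.

\begin{theorem} \label{thm:family}
Let $M$ be a finitely generated $\FS_{\uG}^{\op}$-module. Then $\rH_M=f/\prod_{k=1}^m (1-\lambda_k)$, where $f \in K[\bt]$ and the $\lambda_k$ are linear forms in $\bt$ with coefficients in $\cO_K$.
\end{theorem}

\subsection{Rationality of the character series} \label{ss:char}

\begin{proposition} \label{prop:char}
Let $M$ be a finitely generated $\FS_{\uG}^{\op}$-module. Then $\Ch_M$ is a polynomial divided by a product of factors $1-\sum_{c \in C} m_c x_c$ with $m_c \in \bN$.
\end{proposition}

\begin{proof}
Adding one generator at a time, we get a finite filtration of $M$ with quotients of the form $P_{\bd}/Q$. Since $\Ch$ is additive, it suffices to prove the conclusion for an arbitrary submodule $Q \subseteq P_{\bd}$ (including $P_{\bd}$ itself).

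Totally order the alphabet $A$ of \S\ref{ss:rep}, and order words of equal length lexicographically. The {\bf leading word} of a nonzero vector in $P_{\bd}([\bn])$ is the largest word occurring in it. By Gaussian elimination, the dimension of a subspace is the number of distinct leading words of its nonzero vectors.

Let $\Sigma=\coprod_i (C_i \times A_i)$. We write a sorted word in $\Sigma$ as a pair $(c,w)$ of sorted words $c \in C^\star$ and $w \in A^\star$ of the same type $\bn$. For $\xi \in \mu$, define
\[
\cL_\xi=\{(c,w) \mid \text{$w$ is the leading word of some nonzero $v \in Q([\bn])$ with $c \cdot v=\xi v$}\}.
\]
For fixed $c$, the number of $w$ with $(c,w) \in \cL_\xi$ is the dimension of the $\xi$-eigenspace of $c$ on $Q([\bn])$. So \eqref{eq:brauer} gives
\begin{equation} \label{eq:key}
\Ch_Q(\bx)=\sum_{\xi \in \mu} \widehat{\xi} \cdot \rH_{\cL_\xi}(\by) \Big\vert_{y_{(c,a)}=x_c}.
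\end{equation}

Let $\cU \subseteq \Sigma^\star$ be the language of unsorted words, which is clearly closed (and is empty if $s=1$). We claim that $\cL_\xi \cup \cU$ is closed. Let $(c,w) \in \cL_\xi$ have length $n$, and let $v$ be a vector as in the definition. A repetition takes $(c,w)$ to $(c \circ \pi, w \circ \pi)$, where $\pi \colon [n+1] \to [n]$ is the surjection with values
\[
1,\ldots,j,\ i,\ j+1,\ldots,n
\]
for some $1 \le i \le j \le n$. We may assume that the new word is sorted, say of type $\bn'$. Then $\pi$ respects blocks, so it is a morphism $[\bn'] \to [\bn]$, and $\pi^*v \in Q([\bn'])$. By \eqref{eq:equivariance},
\[
(c \circ \pi) \cdot \pi^* v=\pi^*(c \cdot v)=\xi \, \pi^* v.
\]
Furthermore, $\pi^*$ strictly preserves the order of words. Indeed, if two words first differ in position $k$, then their images first differ, by the same two letters, in position $k$ if $k \le j$ and in position $k+1$ if $k>j$. Hence $\pi^*v$ is nonzero with leading word $w \circ \pi$. Thus $(c \circ \pi,w \circ \pi) \in \cL_\xi$, which proves the claim.

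By Proposition~\ref{prop:lang}, the series $\rH_{\cL_\xi}=\rH_{\cL_\xi \cup \cU}-\rH_{\cU}$ belongs to $\cA$. The substitution in \eqref{eq:key} takes each $1-\sum_{b \in B} y_b$ to a factor of the required form, and the result follows.
\end{proof}

\subsection{Integrality}

The inverse of a character table has denominators. The next lemma shows that they do not appear in the poles.

\begin{lemma} \label{lem:fatou}
Suppose that $h \in \bZ[[t_1,\ldots,t_r]]$ is equal to $f/\prod_{k=1}^m (1-\lambda_k)$, where $f \in K[\bt]$, the $\lambda_k$ are $K$-linear forms, and $m$ is as small as possible. Then each $\lambda_k$ has coefficients in $\cO_K$.
\end{lemma}

\begin{proof}
Suppose that some $\lambda_k=\sum a_jt_j$ has a coefficient, say $a_1$, outside $\cO_K$. Choose a non-archimedean completion $E$ of $K$ in which $|a_1|>1$. Since $h$ has integer coefficients, it converges at all points of $E^r$ whose coordinates have absolute value $<1$, and the identity $f=h \prod (1-\lambda_k)$ holds at these points. Put
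\[
\tau=a_1^{-1}(1-a_2t_2-\cdots-a_rt_r).
\]
For $(t_2,\ldots,t_r)$ near $0$ in $E^{r-1}$, the point $(\tau,t_2,\ldots,t_r)$ is such a point, and $\lambda_k=1$ there. So the polynomial $f(\tau,t_2,\ldots,t_r)$ vanishes near $0$, and hence identically. This means that $1-\lambda_k$ divides $f$, contrary to the minimality of $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}

By Lemma~\ref{lem:change}, each $x_c$ is a $K$-linear form in $\bt$. So, by Proposition~\ref{prop:char}, there are $K$-linear forms $\lambda_k$ such that $f=\rH_M \cdot \prod (1-\lambda_k)$ is a polynomial. Its coefficients lie in $K$, because those of $\rH_M$ are integers. Now take the number of factors to be minimal and apply Lemma~\ref{lem:fatou}. \qed

\section{The field of definition} \label{sec:field}

\subsection{Good groups}

We now deduce the general form of the theorem in \cite[\S 6.4]{gmaps}. Write $\cR_{\bk}(G)$ for the Grothendieck group of finite-dimensional $\bk[G]$-modules. Following \cite{gmaps}, we call $G$ {\bf $N$-good} if it has subgroups $H_j$ with the following properties: each $[H_j,H_j]$ has order invertible in $\bk$; each $H_j^{\ab}$ has exponent dividing $N$; and the map
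\begin{equation} \label{eq:good}
\cR_{\bk}(G) \to \bigoplus_j \cR_{\bk}(H_j^{\ab}),
\end{equation}
given by taking coinvariants under the groups $[H_j,H_j]$, is a split injection.

\begin{corollary} \label{cor:good}
Suppose that $e$ divides $N$, or that every $G_i$ is $N$-good. If $M$ is a finitely generated $\FS_{\uG}^{\op}$-module, then $\rH_M=f/\prod (1-\lambda_k)$, where $f \in \bQ(\zeta_N)[\bt]$ and the $\lambda_k$ are linear forms with coefficients in $\bZ[\zeta_N]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:family}, it is enough to show that $K \subseteq \bQ(\zeta_N)$. This is clear if $e$ divides $N$. So let $G=G_i$ be $N$-good, and let $V$ be a representation of $G$. Put $D=[H_j,H_j]$, and let $hD$ be a $p$-regular element of $H_j^{\ab}$. The order of the group $\langle h \rangle D$ is invertible in $\bk$, so its representations and their characters behave as in characteristic $0$ \cite[\S 15.5]{serre}. In particular, the character of the coinvariants $V_D$ is given by
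\[
\frac{1}{\# D} \sum_{g \in hD} \chi_V(g)=\chi_{V_D}(hD) \in \bQ(\zeta_N).
\]
As $j$ and $hD$ vary, this is a system of linear equations for the numbers $\chi_V(c)$, $c \in C_i$. Its coefficient matrix is rational, and represents the complexification of \eqref{eq:good} on class functions. The matrix is therefore injective, so it has a left inverse over $\bQ$. Hence all $\chi_V(c)$ lie in $\bQ(\zeta_N)$.
\end{proof}

\begin{remark}
Every element of a symmetric group is conjugate to all generators of the cyclic group that it generates. So $K=\bQ$ for $G=S_n$ in every characteristic. In \cite{gmaps}, the field $\bQ$ is obtained under the assumption that $n!$ is invertible in $\bk$.
\end{remark}

\subsection{Optimality}

Take $s=1$ and $G=G_1$. In characteristic $0$, the next result is noted in \cite[\S 1.5.1]{gmaps}. We use one of the examples from \cite[\S 6.4]{gmaps}.

\begin{proposition} \label{prop:optimal}
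There is a finitely generated $\FS_G^{\op}$-module $M$ with the following property: if $\rH_M=f/\prod(1-\lambda_k)$ for a polynomial $f$ and linear forms $\lambda_k$ over a field $F \subseteq \bC$, then $K \subseteq F$.
\end{proposition}

\begin{proof}
Let $M$ be the coinvariants of $P_1$ under the automorphism group $G$ of $[1]$. Then $M([0])=0$, and for $n \ge 1$ the module $M([n])$ is the permutation representation on the cosets $G \backslash G^n$ of the diagonal subgroup. Its Brauer character counts fixed points. A word $c_1 \cdots c_n \in C^\star$ fixes the coset of $(\rho_1,\ldots,\rho_n)$ if and only if $\rho_k c_k \rho_k^{-1}$ is independent of $k$. This forces all $c_k$ to equal a single $c \in C$. In that case there are $z_c^{\,n-1}$ fixed cosets, where $z_c$ is the order of the centralizer of $c$. Thus
\[
\Ch_M(\bx)=\sum_{c \in C} \frac{x_c}{1-z_cx_c}.
\]
By unique factorization, each $z_cx_c$ must be one of the $\lambda_k$, so each $x_c$ is an $F$-linear form in $\bt$. By Lemma~\ref{lem:change}, the inverse of the Brauer character table has entries in $F$, and hence so does the table.
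\end{proof}

\end{document}
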